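\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CC}{C_k}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\SM}{\setminus}
\newcommand{\hh}{\operatorname{ht}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{{\restriction}}

\begin{document}

\begin{frontmatter}

\title{The Baire property in products of function spaces}
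\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Tychonoff space, and let $\CC(X)$ be the space of continuous real-valued functions on $X$ with the compact-open topology. We construct in ZFC locally compact spaces $X_0$ and $X_1$ such that $\CC(X_0)$ and $\CC(X_1)$ are Baire but their product is meager. This answers a question of Gruenhage; a consistent example was found by Ma in 1993. More generally, a nonempty family $\J$ of subsets of $\w$ has the form $\{J:\prod_{i\in J}\CC(X_i)\mbox{ is Baire}\}$ for some locally compact spaces $X_i$ iff $\J$ has finite character. If $X$ is locally compact and $\CC(X)$ is Baire, then all powers of $\CC(X)$ are Baire. In contrast, we construct in ZFC a hemicompact space $X$ such that $\CC(X)$ is a metrizable Baire space whose square is meager.
\end{abstract}

\end{frontmatter}

\section{Introduction}

All spaces in this paper are Tychonoff. The set $C(X)$ of continuous real-valued functions on a space $X$ is written as $C_p(X)$ when it carries the pointwise topology, and as $\CC(X)$ when it carries the compact-open topology. A space is {\em Baire} if every countable intersection of its dense open subsets is dense. A topological group is either Baire or meager in itself.

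The Baire property is not preserved by products. Oxtoby \cite{Ox} showed this under the Continuum Hypothesis, and Cohen \cite{Cohen} and Fleissner and Kunen \cite{FK} showed it in ZFC. Locally convex examples were given by Valdivia \cite{Val} and by van Mill and Pol \cite{vMP}. Function spaces leave much less room for such constructions, and for the pointwise topology there is no example at all, see \cite{Tk}.

\begin{theorem}[Tkachuk]
If all the spaces $C_p(X_i)$, $i\in I$, are Baire, then so is $\prod_{i\in I}C_p(X_i)$.
\end{theorem}

For the compact-open topology, the basic result is the following theorem from \cite{GM}. A family of compact subsets of $X$ is {\em moving off} if each compact subset of $X$ is disjoint from one of its members.

\begin{theorem}[Gruenhage--Ma] \label{t:GM}
For a locally compact space $X$ the following assertions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\CC(X)$ is Baire;
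\item[{\rm (ii)}] every moving off family of nonempty compact subsets of $X$ has an infinite subfamily with a discrete open expansion.
\end{enumerate}
\end{theorem}

For later work on the Baire property of $\CC(X)$ see \cite{BW,GOR,Tall}. Before Theorem \ref{t:GM} was proved, Ma \cite{Ma} had connected this property with the property $\gamma$ of Gerlits and Nagy \cite{GN}, whose definition is recalled in Section \ref{sec:cover}.

\begin{theorem}[Ma] \label{t:Ma}
For $A\subseteq 2^\w$, let $T_A=2^{<\w}\cup A$ be the corresponding (separable and locally compact) subspace of the Cantor tree.
\begin{enumerate}
\item[{\rm (i)}] $\CC(T_A)$ is Baire if and only if $A$ has the property $\gamma$.
\item[{\rm (ii)}] It is consistent that there are $A,B\subseteq 2^\w$ such that $\CC(T_A)$ and $\CC(T_B)$ are Baire but their product is not.
\end{enumerate}
\end{theorem}

Sets of reals with the property $\gamma$ have strong measure zero \cite{GN}, so they are countable in Laver's model \cite{Laver}. Hence the examples in (ii) cannot be found in ZFC. This leads to the next problem, raised by Gruenhage in the survey \cite{Gr}; see also the discussion of products and powers in \cite{Tall}.

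\begin{problem} \label{prob:main}
Do there exist in ZFC spaces $X_0$ and $X_1$ such that $\CC(X_0)$ and $\CC(X_1)$ are Baire but $\CC(X_0)\times\CC(X_1)$ is not?
\end{problem}

We answer Problem \ref{prob:main} affirmatively in two ways. In Section \ref{sec:cover} we show that, over locally compact spaces, the Baire property of a product of function spaces is decided by its finite subproducts. In Section \ref{sec:gamma} we attach locally compact spaces to families of subsets of an arbitrary space $Z$, and we relate their function spaces to the property $\gamma$ of $Z$ (Theorem \ref{t:gamma}). This is applied in Section \ref{sec:lc} to prove our first main result (Corollary \ref{c:main}): {\em There are locally compact spaces $X_0$ and $X_1$ such that $\CC(X_0)$ and $\CC(X_1)$ are Baire and their product is meager.} We also determine which subproducts of a countable product of such function spaces can be Baire (Corollary \ref{c:patterns}), and we show that separable locally compact examples cannot be obtained in ZFC (Proposition \ref{p:separable}).

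Over locally compact spaces the two factors must be different (Corollary \ref{c:powers}). In general they need not be. In Section \ref{sec:square} we prove our second main result (Theorem \ref{t:square}): {\em There is a hemicompact space $X$ such that $\CC(X)$ is a metrizable Baire space and $\CC(X)^2$ is meager.} Both main results are theorems of ZFC.

Our approach has parallels with two ideas used by Gabriyelyan and Osipov \cite{GO} in their study of convergence in function spaces. The first is that the property $\gamma$ of $Z$ is detected by any sufficiently rich family of functions on $Z$, so the full function space is not needed. We choose families of two-valued functions whose pointwise closures can be controlled; these closures give the locally compact spaces. The second idea is to treat a function space as a rich subspace of the space of functions continuous in a finer topology. In Section \ref{sec:square} the order is the opposite: we first choose a rich set of functions for a fine topology, and then let this set define $X$. The use of disjoint stationary sets goes back to \cite{FK}. Other sources are indicated where they are used.

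\section{Moving off families and covering properties} \label{sec:cover}

A family $\U$ of subsets of a space $Z$ is an {\em $\w$-cover} if each finite subset of $Z$ lies in a member of $\U$. A sequence of subsets of $Z$ is a {\em $\gamma$-sequence} if each point of $Z$ lies in all but finitely many of its terms. The space $Z$ has the {\em property $\gamma$} if a $\gamma$-sequence can be chosen from each open $\w$-cover of $Z$.

We allow a moving off family to contain the empty set. Sequences may have repeated terms, and local finiteness always refers to indexed families. We say that $X$ has the {\em property $(M)$} if a locally finite sequence can be chosen from each moving off family in $X$. We shall use Theorem \ref{t:GM} in the following form.

\begin{proposition} \label{p:M}
Let $X$ be a locally compact space. Then $\CC(X)$ is Baire if and only if $X$ has the property $(M)$.
\end{proposition}

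\begin{proof}
Condition (ii) of Theorem \ref{t:GM} clearly implies $(M)$. Conversely, assume $(M)$, and let $\A$ be a moving off family of nonempty compact sets. The compact neighborhoods of the members of $\A$ form a moving off family, so there is a locally finite sequence of such neighborhoods. Each of its terms meets only finitely many others. Hence it has a disjoint subsequence, and this subsequence is discrete. Thus (ii) holds.\qed
\end{proof}

The next lemma is the usual diagonal argument, compare \cite{GN,GM}.

\begin{lemma} \label{l:diagonal}
Let $X$ have the property $(M)$, and let $\A_n$, $n\in\w$, be moving off families in $X$. Then there are $A_n\in\A_n$ such that $(A_n)_{n\in\w}$ is locally finite.
\end{lemma}

\begin{proof}
If $X$ is compact, take $A_n=\emptyset$. Otherwise the singletons form a moving off family, and we get a locally finite sequence $(\{x_n\})_{n\in\w}$. The sets
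\[
\{x_n\}\cup A_0\cup\dots\cup A_n \qquad (n\in\w,\ A_i\in\A_i)
\]
form a moving off family. Choose a locally finite sequence $(B_j)$ of such sets, and let $n_j$ be the index $n$ used for $B_j$. Since $x_{n_j}\in B_j$, we have $n_j\to\infty$. Passing to a subsequence, assume that $n_j\geq j$. Then $B_j$ contains a member of $\A_j$, and these members form the required sequence.\qed
\end{proof}

Below we identify $\prod_{i\in I}\CC(X_i)$ with $\CC\big(\bigoplus_{i\in I}X_i\big)$.

\begin{proposition} \label{p:finite}
Let $X_i$, $i\in I$, be locally compact spaces. Then $\prod_{i\in I}\CC(X_i)$ is Baire if and only if all its finite subproducts are Baire.
\end{proposition}

\begin{proof}
Open continuous images of Baire spaces are Baire, which gives the necessity. For the sufficiency, put $X_J:=\bigoplus_{i\in J}X_i$ for $J\subseteq I$, and let $\A$ be a moving off family in $X_I$. If $J$ is finite, then $X_J$ has the property $(M)$, so there is a sequence $\sigma_J$ in $\A$ which is locally finite on $X_J$. Choose a countable set $N\subseteq I$ such that, for each finite $J\subseteq N$, all terms of $\sigma_J$ lie in $X_N$. If $N$ is finite, then $\sigma_N$ is locally finite in $X_I$. So let $N=\{i_n:n\in\w\}$, and put $\sigma_n:=\sigma_{\{i_0,\dots,i_n\}}$.

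We thin out these sequences in steps $k=0,1,\dots$. At step $k$, consider all tails of the current sequences $\sigma_n$ with $n\geq k$. The traces on $X_{i_k}$ of the terms of any such tail form a moving off family. By Lemma \ref{l:diagonal}, we can choose a term in each tail so that the chosen family is locally finite on $X_{i_k}$. In each $\sigma_n$ with $n\geq k$, keep only the chosen terms; infinitely many terms remain.

Let $A_n$ be a term of $\sigma_n$ which survives the steps $0,\dots,n$. Then $(A_n)_{n\geq k}$ is locally finite on $X_{i_k}$ for each $k$. As all $A_n$ lie in $X_N$, the sequence $(A_n)$ is locally finite in $X_I$. Now Proposition \ref{p:M} applies.\qed
\end{proof}

For a special class of locally countable spaces, the next corollary was obtained in \cite{Tall}.

\begin{corollary} \label{c:powers}
If $X$ is locally compact and $\CC(X)$ is Baire, then all powers of $\CC(X)$ are Baire.
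\end{corollary}

\begin{proof}
Let $n\geq 1$ be finite. The projection $X\times n\to X$ sends moving off families to moving off families, and a sequence is locally finite whenever its projection is. So $X\times n$ has the property $(M)$, and Propositions \ref{p:M} and \ref{p:finite} apply.\qed
\end{proof}

\section{The Baire property and the property $\gamma$} \label{sec:gamma}

Let $Z$ be a set. We identify subsets of $Z$ with their characteristic functions, that is, with points of the compact space $\mathbf{2}^Z$. For $H\subseteq\mathbf{2}^Z$, put
\[
L(H):=\overline{H}\SM\{\emptyset\},
\]
where the closure is taken in $\mathbf{2}^Z$. The space $L(H)$ is locally compact and zero-dimensional. It does not depend on any topology on $Z$, but the next two notions do.

\begin{definition} {\em
Let $Z$ be a space. A family $H\subseteq \mathbf{2}^Z$ is called
\begin{enumerate}
\item[$\bullet$] {\em rich} if for every finite $F\subseteq Z$ and every open $U\supseteq F$, there are finitely many members of $H$ whose union contains $Z\SM U$ and misses $F$;
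\item[$\bullet$] {\em tame} if for all $z,t\in Z$, some neighborhood of $t$ misses every $h\in H$ such that $z\in h$ and $t\notin h$.\qed
\end{enumerate}}
\end{definition}

Richness is a one-sided version of the notion of a relatively $\mathbf{2}_p$-Tychonoff subspace from \cite[Definition~3.1]{GO}. The following theorem is an analogue for the Baire property of \cite[Theorem~3.3]{GO}, which concerns the Fr\'echet--Urysohn property.

\begin{theorem} \label{t:gamma}
Let $Z$ be a space, let $H=H_1\cup\dots\cup H_n\subseteq \mathbf{2}^Z$, and put $E:=\prod_{i=1}^n\CC\big(L(H_i)\big)$.
\begin{enumerate}
\item[{\rm (i)}] If $H$ is tame and $Z$ has the property $\gamma$, then $E$ is Baire.
\item[{\rm (ii)}] If $H$ is rich and $E$ is Baire, then $Z$ has the property $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X:=\bigoplus_{i=1}^n L(H_i)$. By Proposition \ref{p:M}, $E$ is Baire if and only if $X$ has the property $(M)$. Each point $x\in X$ represents a nonempty subset $\hat x\in\overline{H}$ of $Z$. For a finite $F\subseteq Z$ and a compact $A\subseteq X$, set
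\[
K_F:=\{x\in X:\hat x\cap F\neq\emptyset\} \quad\mbox{and}\quad U_A:=Z\SM\bigcup_{x\in A}\hat x .
\]
The sets $K_F$ are compact and open, and they form an upward directed cover of $X$. So each compact subset of $X$ lies in some $K_F$. Moreover, $A\cap K_F=\emptyset$ if and only if $F\subseteq U_A$. Therefore:
\begin{enumerate}
\item[(a)] a family $\A$ of compact sets is moving off if and only if $\{U_A:A\in\A\}$ is an $\w$-cover of $Z$;
\item[(b)] a sequence $(A_j)$ of compact sets is locally finite if and only if $(U_{A_j})$ is a $\gamma$-sequence.
\end{enumerate}

(i) By (a) and (b), it suffices to show that each $U_A$ is open. Let $t\in U_A$, and choose a finite $F$ with $A\subseteq K_F$. For $z\in F$, take a neighborhood $V_z$ of $t$ which misses every $h\in H$ with $z\in h$ and $t\notin h$. Then $V_z$ also misses every such $h\in\overline{H}$. Indeed, if a member of $\overline H$ contains $z$ and a point $s\in V_z$ but not $t$, then so does a member of $H$. For each $x\in A$, the set $\hat x$ contains some $z\in F$ and does not contain $t$. Hence $\bigcap_{z\in F}V_z\subseteq U_A$.

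(ii) Let $\U$ be an open $\w$-cover of $Z$. Let $\A$ consist of the finite sets $A\subseteq X$ for which $U_A$ lies in a member of $\U$. By richness and (a), $\A$ is moving off. Choose a locally finite sequence $(A_j)$ in $\A$, and choose $U_j\in\U$ with $U_{A_j}\subseteq U_j$. By (b), $(U_j)$ is a $\gamma$-sequence.\qed
\end{proof}

\begin{remark} {\em
If $Z\subseteq 2^\w$, the traces on $Z$ of the standard basic clopen sets form a rich and tame family $H$. For dense $Z$, the space $L(H)$ is the space $T_Z$ of Theorem \ref{t:Ma}. So Ma's construction is the prototype of ours.\qed}
\end{remark}

\section{Products of Baire function spaces over locally compact spaces} \label{sec:lc}

Fix a binary special Aronszajn tree $T$. Thus $T$ is an uncountable subset of $2^{<\w_1}$ which is closed under initial segments and has countable levels, and there is a map $c:T\to\w$ which is one-to-one on every chain. Such a tree exists in ZFC: take a classical special Aronszajn tree of sequences over the alphabet $\w$ (see \cite[Chapter~9]{Jech}), replace each letter $k$ by the word $0^k1$, and close under initial segments.

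Let $\hh(t)$ be the length of $t\in T$. For $u,t\in T$ and $\alpha<\hh(t)$, put
\[
[u]:=\{s\in T:u\subseteq s\},\qquad [u]^+:=[u]\SM\{u\},\qquad V(t,\alpha):=[t\res\alpha]^+\SM[t]^+ .
\]
Let $\Lambda$ be the set of nonzero countable limit ordinals. For $S\subseteq\Lambda$, let $Z_S$ be the set $T$ with the topology generated by the sets $[u]^+$, their complements, and the singletons $\{t\}$ with $\hh(t)\notin S$.

If $\hh(t)\in S$, then the sets $V(t,\alpha)$, $\alpha<\hh(t)$, form a base at $t$. Indeed, for all large $\alpha<\hh(t)$, the set $V(t,\alpha)$ lies in $[u]^+$ if $u\subsetneq t$, and it misses $[u]^+$ otherwise. Since $\bigcap_\alpha V(t,\alpha)=\{t\}$, the space $Z_S$ is Hausdorff and zero-dimensional. The space $Z_\emptyset$ is discrete.

Two spaces with the property $\gamma$ whose product is not Lindel\"of were constructed in ZFC by Todor\v{c}evi\'c \cite{To}, and the next lemma should be regarded as a variant of his result. The additional ingredient that we need for local compactness is Lemma \ref{l:tame}.

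\begin{lemma} \label{l:gamma}
If $S\subseteq\Lambda$ is stationary, then $Z_S$ has the property $\gamma$.
\end{lemma}

\begin{proof}
Let $\U$ be an open $\w$-cover of $Z_S$. Let $F\subseteq T$ be finite, and let $w=(w_0,\dots,w_n)$ be a tuple of nodes of the same height $\alpha$. Denote by $P(F,w)$ the set of tuples $(s_0,\dots,s_n)$ of nodes of a common height such that $w_j\subsetneq s_j$ for all $j$ and
\[
F\cup V(s_0,\alpha)\cup\dots\cup V(s_n,\alpha)\ \mbox{ lies in a member of }\U .
\]
If $P(F,w)$ is countable, put $P'(F,w):=P(F,w)$. Otherwise, let $P'(F,w)$ consist of $n+2$ tuples from $P(F,w)$ which have pairwise distinct heights and the same value of $(c(s_0),\dots,c(s_n))$. Such tuples exist because the levels of $T$ are countable.

Since $S$ is stationary, there is $\delta\in S$ with the following property: if $F$ and $w$ lie below level $\delta$, then so do all tuples in $P'(F,w)$. Enumerate the nodes of height less than $\delta$ as $\{u_j:j\in\w\}$ and the nodes of height $\delta$ as $\{t_j:j\in\w\}$, with repetitions if necessary.

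Fix $n\in\w$, and put $F:=\{u_0,\dots,u_n\}$. Choose $U\in\U$ containing $F\cup\{t_0,\dots,t_n\}$. As $\delta\in S$, there is $\alpha<\delta$ such that $V(t_j,\alpha)\subseteq U$ for all $j\leq n$. Put $w:=(t_0\res\alpha,\dots,t_n\res\alpha)$. Then $(t_0,\dots,t_n)\in P(F,w)$, so $P(F,w)$ is uncountable by the choice of $\delta$.

Since $c$ is one-to-one on chains, for each $j\leq n$ at most one tuple in $P'(F,w)$ satisfies $s_j\subseteq t_j$. Hence some tuple in $P'(F,w)$ satisfies $s_j\not\subseteq t_j$ for all $j\leq n$. Its height is less than $\delta$, so $s_j$ and $t_j$ are incomparable and $[t_j]\subseteq V(s_j,\alpha)$. Thus there is $U_n\in\U$ such that
\[
\{u_0,\dots,u_n\}\cup[t_0]\cup\dots\cup[t_n]\subseteq U_n .
\]
Each node of $T$ equals some $u_j$ or belongs to some $[t_j]$. Therefore $(U_n)$ is a $\gamma$-sequence.\qed
\end{proof}

Call a pair $(v,u)$ of nodes {\em admissible} if $v\subsetneq u$ and
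\[
c(w)>\max\{c(v),c(u)\}\quad\mbox{whenever}\quad v\subsetneq w\subsetneq u .
\]
For $S\subseteq\Lambda$, let $H_S\subseteq\mathbf{2}^T$ consist of
\begin{enumerate}
\item[$\bullet$] the sets $\{v\}$ and $[v]$, where $v\in T$;
\item[$\bullet$] the sets $[v]\SM[u]$, where $(v,u)$ is admissible and $\hh(u)\notin S$.
\end{enumerate}

\begin{lemma} \label{l:tame}
For every $S\subseteq\Lambda$, the family $H_S$ is tame on $Z_S$.
\end{lemma}

\begin{proof}
Let $z,t\in T$. We may assume that $z\neq t$ and that $t$ is not isolated, so $\hh(t)\in S$ is a limit ordinal. Choose $w\subsetneq t$ so that
\begin{equation} \label{e:w}
t\not\subseteq z\ \Longrightarrow\ w\not\subseteq z .
\end{equation}
Only finitely many nodes $u\subsetneq t$ satisfy $c(u)\leq c(w)$, and $w$ is one of them. Let $\alpha<\hh(t)$ be the largest of their heights, and put $V:=V(t,\alpha)$. Then $V\subseteq[w]\SM[t]^+$. We show that $V$ misses each $h\in H_S$ with $z\in h$ and $t\notin h$.

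By (\ref{e:w}), either $z\in[t]^+$ or $z\notin[w]$. So $z\notin V$, which settles the case $h=\{z\}$. Now let $h=[v]$ or $h=[v]\SM[u]$ be one of the other sets in the definition of $H_S$. Then $v\subseteq z$, and there are three cases.
\smallskip

{\em Case 1: $t\subsetneq v$.} Then $h\subseteq[t]^+$, so $h$ misses $V$.
\smallskip

{\em Case 2: $v$ and $t$ are incomparable.} Then $t\not\subseteq z$, so $w\not\subseteq v$ by (\ref{e:w}). Also $v\not\subseteq w$, because $w\subseteq t$. Hence $[v]\cap[w]=\emptyset$, and $h$ misses $V$.
\smallskip

{\em Case 3: $v\subseteq t$.} Since $t\notin h$, we have $h=[v]\SM[u]$ with $u\subseteq t$. Moreover $u\neq t$, because $\hh(u)\notin S$. As $z\in h$, we have $u\not\subseteq z$ and hence $t\not\subseteq z$. By (\ref{e:w}), $w\not\subseteq v$, and therefore $v\subsetneq w$. Now either $u\subseteq w$, or $v\subsetneq w\subsetneq u$ and admissibility gives $c(u)<c(w)$. In both cases $\hh(u)\leq\alpha$. Thus $V\subseteq[u]$, and $h$ misses $V$.\qed
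\end{proof}

\begin{lemma} \label{l:rich}
Every cofinite subset of $T$ is a finite union of members of $H_\emptyset$. In particular, $H_\emptyset$ is rich on the discrete space $Z_\emptyset$.
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ be the family of finite, possibly empty, unions of members of $H_\emptyset$. Let $v\subsetneq u$. The nodes $w$ with $v\subseteq w\subseteq u$ and $c(w)\leq\max\{c(v),c(u)\}$ form a finite chain $v=v_0\subsetneq\dots\subsetneq v_k=u$. Each pair $(v_i,v_{i+1})$ is admissible, and hence
\[
[v]\SM[u]=\bigcup_{i<k}\big([v_i]\SM[v_{i+1}]\big)\in\mathcal{R}.
\]

We prove by induction on $|F|$ that $[v]\SM F\in\mathcal{R}$ for all $v\in T$ and all finite $F\subseteq[v]$. This is clear for $F=\emptyset$. Otherwise, let $u$ be the longest common initial segment of the nodes in $F$. Then
\[
[v]\SM F=\big([v]\SM[u]\big)\cup\big(\{u\}\SM F\big)\cup\bigcup_{u'}\big([u']\SM F\big),
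\]
where $u'$ runs over the at most two immediate successors of $u$. By the choice of $u$, each $F\cap[u']$ is a proper subset of $F$. So all sets on the right belong to $\mathcal{R}$. It remains to take for $v$ the root of $T$.\qed
\end{proof}

Put $L_S:=L(H_S)$. This is a locally compact zero-dimensional space of weight at most $\aleph_1$.

\begin{theorem} \label{t:lc}
Let $S_1,\dots,S_n\subseteq\Lambda$, and put $S:=S_1\cap\dots\cap S_n$.
\begin{enumerate}
\item[{\rm (i)}] If $S$ is stationary, then $\prod_{i=1}^n\CC(L_{S_i})$ is Baire.
\item[{\rm (ii)}] If $S$ is empty, then $\prod_{i=1}^n\CC(L_{S_i})$ is meager.
\end{enumerate}
\end{theorem}

\begin{proof}
Observe that $H_{S_1}\cup\dots\cup H_{S_n}=H_S$, and apply Theorem \ref{t:gamma} to $Z=Z_S$. Assertion (i) follows from Lemmas \ref{l:gamma} and \ref{l:tame}. Assertion (ii) follows from Lemma \ref{l:rich}, since the finite subsets of the uncountable discrete space $Z_\emptyset$ form an open $\w$-cover with no $\gamma$-sequence.\qed
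\end{proof}

Taking two disjoint stationary subsets of $\Lambda$, we solve Problem \ref{prob:main}.

\begin{corollary} \label{c:main}
There are locally compact zero-dimensional spaces $X_0$ and $X_1$ such that $\CC(X_0)$ and $\CC(X_1)$ are Baire but $\CC(X_0)\times\CC(X_1)$ is meager.
\end{corollary}

In fact, Proposition \ref{p:finite} is the only restriction on the Baire subproducts of a countable product.

\begin{corollary} \label{c:patterns}
For a nonempty family $\J$ of subsets of $\w$ the following assertions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] there are locally compact spaces $X_i$, $i\in\w$, such that $\prod_{i\in J}\CC(X_i)$ is Baire exactly for $J\in\J$;
\item[{\rm (ii)}] $\J$ has finite character, that is, a set belongs to $\J$ if and only if all its finite subsets do.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii) is Proposition \ref{p:finite}.

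(ii)$\Rightarrow$(i) Choose pairwise disjoint stationary sets $R_J\subseteq\Lambda$, indexed by the finite $J\in\J$. Put $S_i:=\bigcup\{R_J:i\in J\}$ and $X_i:=L_{S_i}$. Let $J\subseteq\w$ be finite and nonempty. The set $\bigcap_{i\in J}S_i$ contains $R_J$ if $J\in\J$, and it is empty otherwise. Now Theorem \ref{t:lc} and Proposition \ref{p:finite} apply.\qed
\end{proof}

The spaces in Theorem \ref{t:Ma} are separable. We show that this feature cannot be kept in ZFC. Hru\v{s}\'ak and Ramos-Garc\'ia \cite{HR} proved that it is consistent that every countable Fr\'echet--Urysohn topological group is metrizable. The group used below is a standard one, see \cite{RS}.

\begin{proposition} \label{p:separable}
Assume that every countable Fr\'echet--Urysohn group is metrizable. If $X$ is separable and locally compact and $\CC(X)$ is Baire, then $\CC(X)$ is completely metrizable. Consequently, every product of such function spaces is Baire.
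\end{proposition}

\begin{proof}
Let $D$ be a countable dense subset of $X$, and let $G$ be the group of finite subsets of $D$ under symmetric difference. The subgroups $G_K:=\{a\in G:a\cap K=\emptyset\}$, where $K\subseteq X$ is compact, form a base at $\emptyset$ of a Hausdorff group topology. If $\emptyset$ lies in the closure of $\A\subseteq G$, then $\A$ is moving off, and a locally finite sequence in $\A$ converges to $\emptyset$. By Proposition \ref{p:M}, $G$ is Fr\'echet--Urysohn, and hence it has a base $\{G_{K_n}:n\in\w\}$ at $\emptyset$.

Let $K$ be a compact neighborhood of a point $x\in X$, and choose $n$ with $G_{K_n}\subseteq G_K$. Then $K\cap D\subseteq K_n$, so $x\in K_n$. Thus the locally compact space $X$ is $\sigma$-compact, and $\CC(X)$ is completely metrizable.\qed
\end{proof}

\section{A Baire function space with meager square} \label{sec:square}

Put $\kappa:=\cc^+$, and let $Q$ be the closed unit disc in $\IR^2$. Let $Y$ be the set of all finitely supported maps $y:\w\times\kappa\to Q$ which have at most one nonzero entry in each column $\{m\}\times\kappa$. Let $K_n$ be the set of those $y\in Y$ which vanish outside $n\times\kappa$. Each $K_n$ is compact in the product topology. For $v\in Q$, we write $ve_{m,\alpha}$ for the point of $Y$ with the value $v$ at $(m,\alpha)$ and zero elsewhere.

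Let $E$ be the space of all functions $g:Y\to\IR$ which are continuous on every $K_n$. With the seminorms $\|g\|_n:=\max_{K_n}|g|$, it is a completely metrizable locally convex space. We regard elements of $E^2$ as maps from $Y$ to $\IR^2$.

A {\em polynomial over} $D\subseteq\kappa$ is a polynomial with rational coefficients in the real variables $y(m,\alpha)_1$ and $y(m,\alpha)_2$, where $m\in\w$ and $\alpha\in D$. By the Stone--Weierstrass theorem, the polynomials over $\kappa$ are dense in $E$. A map on $Y$ is {\em determined by} $D$ if it takes equal values at any two points which agree on $\w\times D$.

\begin{definition} {\em
A pair $(m,\alpha)\in\w\times\kappa$ with $m\geq 1$ is a {\em lever} of $g\in E$, respectively of $f\in E^2$, if for all $y\in K_m$ and $v=(v_1,v_2)\in Q$ we have
\[
|g(y+ve_{m,\alpha})-g(y)-mv_1|<1,\quad\mbox{respectively}\quad |f(y+ve_{m,\alpha})-f(y)-mv|<1 .
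\]}
\end{definition}

By compactness, the maps with a given lever form an open set. If $(m,\alpha)$ is a lever of $g\in E$ and $y\in K_m$, then the intermediate value theorem gives
\begin{equation} \label{e:lever}
|r-g(y)|\leq m-1\ \Longrightarrow\ g(y+ve_{m,\alpha})=r\ \mbox{ for some }v\in Q .
\end{equation}

The next lemma is a version of Shelah's Strong Black Box (see \cite{GW}). Its proof follows the stationary set argument of Fleissner and Kunen \cite{FK}.

\begin{lemma} \label{l:box}
There are a nonmeager set $\G\subseteq E$ and countable sets $D_g\subseteq\kappa$, $g\in\G$, without a largest element, such that the following holds with $\delta_g:=\sup D_g$:
\begin{enumerate}
\item[{\rm (a)}] $g$ is determined by $D_g$;
\item[{\rm (b)}] for all $n\in\w$ and $\beta<\delta_g$, the function $g$ has a lever $(m,\alpha)$ with $m\geq n$ and $\beta<\alpha\in D_g$;
\item[{\rm (c)}] if $g\neq g'$ and $\delta_g=\delta_{g'}$, then $D_g\cap D_{g'}$ is bounded in $\delta_g$.
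\end{enumerate}
\end{lemma}

\begin{proof}
For each $\alpha<\kappa$, fix an injection $i_\alpha:\alpha\to\cc$. A {\em condition} is a triple $p=(s,P,n)$, where $s$ is a nonempty finite one-to-one sequence in $\kappa$, $P$ is a formal polynomial over $\ran s$, and $n\geq1$ is an integer. Put
\[
\max p:=\max\ran s \quad\mbox{and}\quad B(p):=\{g\in E:\|g-P\|_n\leq 1/n\}.
\]
The {\em type} of $p$ consists of the length of $s$, the sets $\{(k,k'):s(k)<s(k')\}$ and $\{(k,s(k)):s(k)<\cc\}$, and the polynomial obtained from $P$ by replacing each ordinal index $s(k)$ with $k$.

A {\em chain} is a finite (possibly empty) or infinite sequence of conditions $p_j=(s_j,P_j,n_j)$ whose consecutive terms satisfy:
\begin{enumerate}
\item[(1)] $s_{j+1}$ extends $s_j$, $n_{j+1}>n_j$, $\max p_{j+1}>\max p_j$ and $B(p_{j+1})\subseteq B(p_j)$;
\item[(2)] for $\alpha,\beta\in\ran s_j$, the ordinals $i_\alpha(\beta)$ and $i_\alpha^{-1}(\beta)$ belong to $\ran s_{j+1}$ whenever they are defined;
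\item[(3)] for some $m>j$, the pair $(m,\max p_{j+1})$ is a lever of every member of $B(p_{j+1})$.
\end{enumerate}
For an infinite chain, the polynomials $P_j$ converge to a function $g\in\bigcap_jB(p_j)$, its {\em limit}. Put $D:=\bigcup_j\ran s_j$, and call $\sup D$ the {\em height} of the chain. Then $g$ and $D$ satisfy (a) and (b), and (2) gives
\begin{equation} \label{e:D}
D\cap\alpha=i_\alpha^{-1}(D\cap\cc)\quad\mbox{for all }\alpha\in D .
\end{equation}

The {\em type} of an infinite chain is the sequence of types of its terms. There are at most $\cc$ such types $\tau$. Assign to them pairwise disjoint stationary sets $S_\tau\subseteq\kappa$ of ordinals of cofinality $\w$. Let $\G$ be the set of limits of those infinite chains whose height belongs to $S_\tau$, where $\tau$ is the type of the chain. For each $g\in\G$ fix one such chain, and let $D_g$ be its set $D$.
\smallskip

{\em Claim 1. Condition {\rm (c)} holds.} Assume that $\delta_g=\delta_{g'}$ and that $D_g\cap D_{g'}$ is unbounded in $\delta_g$. The two chains have the same type, so $D_g\cap\cc=D_{g'}\cap\cc$. By (\ref{e:D}), $D_g=D_{g'}$. Let $s$ and $s'$ be the enumerations of this set given by the two chains. Since the types agree, $s(k)\mapsto s'(k)$ is an order automorphism of a well-ordered set. Hence $s=s'$. Then the two chains have the same polynomials, and $g=g'$.
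\smallskip

{\em Claim 2. The set $\G$ is nonmeager.} Let $O_j$, $j\in\w$, be dense open subsets of $E$. Call a chain {\em generic} if $B(p_{j+1})\subseteq O_j$ whenever $p_{j+1}$ is defined. It suffices to find an infinite generic chain, of some type $\tau$, with height in $S_\tau$.

Call a nonempty set $\TT$ of finite chains {\em unbounded} if, for each $\beta<\kappa$, every member of $\TT$ has a proper extension in $\TT$ whose last term $p$ satisfies $\max p>\beta$. At most $\cc$ finite chains use only ordinals below a given $\beta<\kappa$. So the usual closure argument gives the following fact.
\begin{enumerate}
\item[$(*)$] If $\TT$ is unbounded, there is a club in $\kappa$ in which each ordinal of cofinality $\w$ is the height of an infinite chain that is a union of members of $\TT$.
\end{enumerate}

The set of all finite generic chains is unbounded. Indeed, the empty chain is extended by any condition. Let $p_j$ be the last term of a generic chain, and let $\beta<\kappa$. Choose a polynomial $P$ in the interior of $B(p_j)\cap O_j$. Take $m>\max\{j,n_j\}$ so large that $P$ involves only the columns below $m$ and
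\[
\{g\in E:\|g-P\|_m\leq 1/m\}\subseteq B(p_j)\cap O_j .
\]
Extend $s_j$ to $s_{j+1}$ by adding the ordinals required in (2), those occurring in $P$, and an ordinal $\alpha>\beta$ larger than all the others. Then
\[
p_{j+1}:=\big(s_{j+1},\,P+m\,y(m,\alpha)_1,\,m+1\big)
\]
gives a generic extension. Here (3) holds because $2/(m+1)<1$.

By $(*)$, the heights of infinite generic chains form a stationary set. Since there are fewer than $\kappa$ types, this remains true for the chains of some fixed type $\tau$. Let $\TT$ be the set of finite chains $\sigma$ such that the heights of the infinite generic chains of type $\tau$ extending $\sigma$ form a stationary set. The empty chain belongs to $\TT$.

To see that $\TT$ is unbounded, let $\sigma\in\TT$ and $\beta<\kappa$. For stationarily many $\delta>\beta$, there is an infinite generic chain of type $\tau$ and height $\delta$ extending $\sigma$. Choose a finite initial segment $\sigma_\delta$ of it which properly extends $\sigma$ and whose largest ordinal exceeds $\beta$. This ordinal is less than $\delta$. By Fodor's lemma it is constant on a stationary set, and since $\cc<\kappa$, the chain $\sigma_\delta$ itself is constant on a stationary set. This constant value is the required extension in $\TT$.

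Finally, $(*)$ gives an infinite chain with height in $S_\tau$ which is a union of members of $\TT$. This chain is generic and has type $\tau$.\qed
\end{proof}

Let $X$ be the set $Y$ with the weakest topology which contains the product topology and makes all members of $\G$ continuous. Then $X$ is a Tychonoff space, and it induces the product topology on each $K_n$. In particular, $C(X)\subseteq E$.

\begin{lemma} \label{l:discont}
Let $f\in E^2$ have levers $(m_j,\alpha_j)$, $j\in\w$, where both $(m_j)$ and $(\alpha_j)$ are strictly increasing. If $f$ is determined by $\delta:=\sup_j\alpha_j$, then $f$ is not continuous on $X$.
\end{lemma}

\begin{proof}
Suppose that $f$ is continuous. If there is $g\in\G$ with $\delta_g=\delta$ such that $D_g$ contains infinitely many $\alpha_j$, fix such a $g$, put $D:=D_g$, and pass to a subsequence so that all $\alpha_j$ lie in $D$. Otherwise, put $g:=0$ and $D:=\{\alpha_j:j\in\w\}$. In both cases $g$ is determined by $D$, and
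\begin{equation} \label{e:bounded}
D\cap D_{g'}\mbox{ is bounded in $\delta$ for all $g'\in\G\SM\{g\}$ with $\delta_{g'}\leq\delta$}.
\end{equation}
In the first case this follows from (c) of Lemma \ref{l:box}. For $l\in\w$, let $Y_l$ be the set of all $z\in Y$ which vanish outside $(\w\SM l)\times(D\SM\alpha_l)$. The sets $Y_l$ decrease, and $ve_{m_j,\alpha_j}\in Y_l$ for $j\geq l$.
\smallskip

{\em Claim 1. For each $x\in Y$ there is $l(x)\in\w$ such that $x\in K_{l(x)}$ and
\[
|f(x+z)-f(x)|<1\quad\mbox{whenever $z\in Y_{l(x)}$ and $g(x+z)=g(x)$.}
\]}
By continuity at $x$, there are $l\in\w$ and distinct $g_1,\dots,g_r\in\G\SM\{g\}$ with the following property: $|f(y)-f(x)|<1$ whenever $y$ agrees with $x$ on $l\times\kappa$ and each of $g,g_1,\dots,g_r$ takes the same value at $y$ and at $x$. Assume that $\delta_{g_1}\leq\dots\leq\delta_{g_r}$. By (\ref{e:bounded}), we can enlarge $l$ so that $x\in K_l$, and so that $D\cap D_{g_i}\subseteq\alpha_l$ whenever $\delta_{g_i}\leq\delta$. Put $l(x):=l$.

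Let $z\in Y_l$ satisfy $g(x+z)=g(x)$, and start with $y:=x+z$. If $\delta_{g_i}\leq\delta$, then $g_i(y)=g_i(x)$ by (a). We treat the remaining indices $i$ in increasing order. By (b) and (c), the function $g_i$ has levers $(m,\alpha)$ with $m$ arbitrarily large, $\alpha>\delta$, and $\alpha\notin D_{g_k}$ for all $k<i$. Take such a lever with $m\geq l$, $y\in K_m$ and $|g_i(x)-g_i(y)|\leq m-1$. By (\ref{e:lever}), we can replace $y$ by a point $y+ve_{m,\alpha}$ at which $g_i$ equals $g_i(x)$. This changes neither the first $l$ columns of $y$ nor the values of $f,g,g_1,\dots,g_{i-1}$. The final point $y$ therefore satisfies $f(y)=f(x+z)$ and $|f(y)-f(x)|<1$. Claim 1 is proved.
\smallskip

If $g=0$, then Claim 1 shows that $f$ is bounded on $Y_{l(0)}$. This contradicts the existence of the levers $(m_j,\alpha_j)$. So $g\in\G$ and $D=D_g$. For $x\in Y$, put
\[
W_x:=\{x+z:z\in Y_{l(x)}\mbox{ and }|f(x+z)-f(x)|\geq2\}.
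\]

{\em Claim 2. The function $g-g(x)$ is either positive on all of $W_x$ or negative on all of $W_x$.} Let $x+z_0$ and $x+z_1$ be points of $W_x$. Let $\zeta:[0,1]\to Y_{l(x)}$ be the path which goes linearly from $z_0$ to $0$ and then to $z_1$. The complement of an open disc in the plane is path-connected. So there is a path $\psi$ from $f(x+z_0)$ to $f(x+z_1)$ with $|\psi(t)-f(x)|\geq2$ for all $t$. The function
\[
v(t):=\psi(t)-f\big(x+\zeta(t)\big)
\]
is continuous and vanishes at $0$ and $1$. Take $j\geq l(x)$ so large that $x+z_0,x+z_1\in K_{m_j}$ and $|v(t)|\leq m_j$ for all $t$. Then
\[
y(t):=x+\zeta(t)+\tfrac{v(t)}{m_j}\,e_{m_j,\alpha_j}
\]
is a path in $K_{m_j+1}\cap(x+Y_{l(x)})$ from $x+z_0$ to $x+z_1$. Since $(m_j,\alpha_j)$ is a lever of $f$, we have $|f(y(t))-\psi(t)|<1$, and hence $|f(y(t))-f(x)|>1$. By Claim 1, $g-g(x)$ does not vanish on this path. Claim 2 is proved.
\smallskip

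Call the sign given by Claim 2 the {\em sign of $x$}. Fix a unit vector $u\in Q$, and put
\[
x_0:=0,\qquad x_1:=ue_{m_j,\alpha_j},\qquad x_2:=x_1+ue_{m_k,\alpha_k}.
\]
Here $j\geq l(x_0)$ and then $k>\max\{j,l(x_1)\}$ are chosen so large that the distances between $f(x_0)$, $f(x_1)$ and $f(x_2)$ are all at least $3$. Then $x_b\in W_{x_a}$ for $a<b$. There are $a<b$ such that $x:=x_a$ and $y:=x_b$ have the same sign. Assume that this sign is positive; the other case is symmetric. Then $g(y)>g(x)$.

By (b) and (\ref{e:lever}), there is a point $y'=y+ve_{m,\alpha}$ such that
\[
ve_{m,\alpha}\in Y_{l(x)}\cap Y_{l(y)}\quad\mbox{and}\quad g(y')=g(x).
\]
Since $y'-x\in Y_{l(x)}$, Claim 1 gives $|f(y')-f(x)|<1$. Since $g(y')<g(y)$ and the sign of $y$ is positive, we have $y'\notin W_y$, that is, $|f(y')-f(y)|<2$. Therefore $|f(x)-f(y)|<3$, a contradiction.\qed
\end{proof}

Recall that a space is {\em hemicompact} if it has a sequence of compact subsets such that each compact subset lies in one of them.

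\begin{theorem} \label{t:square}
The space $X$ is hemicompact, $\CC(X)$ is a metrizable Baire space, and $\CC(X)\times\CC(X)$ is meager.
\end{theorem}

\begin{proof}
Suppose that a compact set $K\subseteq X$ lies in no $K_n$. The sets $\{g\in E:\sup_K|g|\leq N\}$, $N\in\w$, are closed and cover $\G$. They are also nowhere dense. Indeed, for each $n$, some coordinate function vanishes on $K_n$ but not on $K$, and we can add a large multiple of it to $g$. This is impossible, since $\G$ is nonmeager.

Thus the sets $K_n$ witness that $X$ is hemicompact, and $\CC(X)$ is a topological linear subspace of the metrizable space $E$. It contains $\G$, so it is nonmeager in itself and hence Baire. It also contains the polynomials, so it is dense in $E$. To finish the proof, it suffices to find a dense $G_\delta$-subset of $E^2$ which misses $C(X)^2$.

For $n\geq1$, let $O_n$ be the set of all $f\in E^2$ for which there are a lever $(m,\alpha)$ of $f$ with $m\geq n$ and a pair $P$ of polynomials over $\alpha$ such that $\max_{K_n}|f-P|<1/n$. The set $O_n$ is open. To see that it is dense, let $P$ be a pair of polynomials over some $\alpha<\kappa$. The maps $y\mapsto P(y)+m\,y(m,\alpha)$ belong to $O_n$ for all large $m$, and they converge to $P$ as $m\to\infty$.

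Let $f\in\bigcap_nO_n$, with witnesses $(m_n,\alpha_n)$ and $P_n$. Pass to a subsequence on which $(m_n)$ is strictly increasing and $(\alpha_n)$ is nondecreasing, and put $\delta:=\sup_n\alpha_n$. Since $P_n\to f$, the map $f$ is determined by $\delta$. Such a map has no lever $(m,\alpha)$ with $\alpha\geq\delta$. So $\alpha_n<\delta$ for all $n$, and we may assume that $(\alpha_n)$ is strictly increasing. By Lemma \ref{l:discont}, $f\notin C(X)^2$.\qed
\end{proof}

The proof of Lemma \ref{l:discont} rests on the fact that a point separates the line, while a disc does not separate the plane. It does not decide the following question.

\begin{problem}
Let $n\geq2$. Is there a space $X$ such that $\CC(X)^n$ is Baire but $\CC(X)^{n+1}$ is meager?
\end{problem}

\end{document}
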